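\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\title{An elementary construction of trajectories asymptotic to a KAM torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 37J40; Secondary 37J25}
\keywords{Arnold diffusion, KAM torus, asymptotic trajectory, double resonance}

\begin{document}

\begin{abstract}
Zhang and Cheng constructed convex nearly integrable systems of two and a half
degrees of freedom,
\[
H(q,p,t)=h(p)+\epsilon f(q,p,t),\qquad (q,p)\in T^*\T^2,\quad t\in\T=\R/\Z,
\]
in which an orbit converges to a given KAM torus. We give a short proof of their
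theorem. It works for every smooth $h$ with positive definite Hessian and for
every frequency, and the perturbation is $C^\infty$, arbitrarily small and flat
along the torus. The orbit consists of explicit arcs and of arcs lying on
invariant resonant tori. No averaging, hyperbolic theory, variational method or
genericity argument is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of Main Result}

Consider a nearly integrable system
\begin{equation}\label{system}
H(q,p,t)=h(p)+\epsilon f(q,p,t),\qquad (q,p)\in T^*\T^2,\quad t\in\T,
\end{equation}
with $h$ strictly convex. For small $\epsilon$, KAM tori fill most of the phase
space in the sense of measure, but they do not separate it. Arnold \cite{Ar}
showed by an example that orbits can drift between them, and such drift is now
known to be typical in a suitable sense \cite{Ch,KZ}. The quasi-ergodic
hypothesis predicts much more, namely a dense orbit, and a dense orbit has to come
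arbitrarily close to every KAM torus.

Douady \cite{Du} produced Lyapunov instability by flat perturbations, with a
different escaping orbit for each neighbourhood. Call an orbit an
{\bf asymptotic trajectory} of an invariant torus if it is not contained in the
torus and its distance to the torus tends to $0$ as $t\to+\infty$. Zhang and Cheng
obtained such orbits by following infinitely many resonances.

\begin{The}[{\cite[Theorems 1.4 and 1.9]{ZC}}]\label{ZC}
Let $h$ be smooth and strictly convex, with $D^2h(0)>0$ and $\nabla h(0)=\omega$.
Let $(\omega,1)$ be Diophantine and $r\ge8$.
\begin{enumerate}
\item For every small $\epsilon>0$ there is $f$, with $\|f\|_{C^r}\le1$, such that
the KAM torus of \eqref{system} with frequency $\omega$ has an asymptotic
trajectory.
\item For large $\sigma$ there is a Hamiltonian
\begin{equation}\label{form}
H=h(p)+\sum_{|\alpha|=\sigma}f_\alpha(q,t)\,p^\alpha+O(|p|^{\sigma+1}),
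\end{equation}
with $f_\alpha\in C^r(\T^3)$, for which the torus $\mathcal T_\omega=\{p=0\}$ has
an asymptotic trajectory.
\end{enumerate}
\end{The}

Their proof uses resonant normal forms, normally hyperbolic cylinders, an analysis
of double resonances, Mather theory and weak KAM theory. We prove the following
stronger statements by elementary means. A function is {\bf flat} along
$\mathcal T_\omega$ if it vanishes there with all its derivatives.

\begin{The}[{\bf Main Result}]\label{main}
Let $U\subset\R^2$ be an open disc centred at $0$, let $h\in C^\infty(U)$ satisfy
$D^2h>0$, and put $\omega=\nabla h(0)$. There is $R>0$ with the following
property. For all $r\in\mathbb N$ and $\epsilon>0$ there is
$F\in C^\infty(\T^3\times\R^2)$, vanishing for $p\notin U$, flat along
$\mathcal T_\omega$ and with $\|F\|_{C^r}\le\epsilon$, such that $h+F$ has an
orbit which starts in $\{|p|\ge R\}$ and satisfies $p(t)\to0$ as $t\to+\infty$.
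\end{The}

Taking $f=F/\epsilon$ gives Theorem \ref{ZC}(1), and $h+F$ is of the form
\eqref{form} for every $\sigma$, with $f_\alpha=0$. A change of variables then
allows us to prescribe the $f_\alpha$. Write
$\partial_\omega=\omega\cdot\partial_q+\partial_t$, and let $[f]$ be the mean of
$f$ over $\T^3$.

\begin{The}\label{jets}
Let $h$ and $\omega$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Let $\sigma\ge4$, and let $f_\alpha\in C^1(\T^3)$, $|\alpha|=\sigma$, satisfy
\begin{equation}\label{cohom}
f_\alpha-[f_\alpha]=\partial_\omega g_\alpha\quad\text{for some }g_\alpha\in C^1(\T^3).
\end{equation}
Then near $\mathcal T_\omega$ there is a $C^{\sigma-2}$ Hamiltonian of the form
\eqref{form}, with these coefficients, for which $\mathcal T_\omega$ has an
asymptotic trajectory.
\item Let $(\omega,1)$ be Diophantine and let $H_0=h(p)+O(|p|^3)$ be any
$C^\infty$ Hamiltonian. For all $r$ and $\epsilon>0$ there is a $C^\infty$
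function $F$, flat along $\mathcal T_\omega$ and with $\|F\|_{C^r}\le\epsilon$,
such that $\mathcal T_\omega$ has an asymptotic trajectory for $H_0+F$.
\end{enumerate}
\end{The}

\begin{Rem}
In \cite{ZC} the example is selected, for fixed $\epsilon$, by imposing
``self-similar'' and ``weak-coupled'' conditions on the $f_\alpha$ and then adding
generic perturbations. We do not need these conditions. If $\omega$ has
Diophantine exponent $\tau$ and $r>\tau+5/2$, then \emph{all} $C^r$ coefficients
satisfy \eqref{cohom}. For almost every $\omega$ this covers all $r\ge5$. For
every $\omega$, \eqref{cohom} also holds for lacunary series with the self-similar
scaling of \cite{ZC}. Both facts are checked in the Appendix.
\end{Rem}

Orbits accumulating on large sets of invariant tori were constructed by Kaloshin
and Saprykina \cite{KS} and by Guardia and Kaloshin \cite{GK}, using the machinery
of Arnold diffusion. The latter paper also gives openness in a Whitney topology,
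which we do not claim. Fayad, Marco and Sauzin \cite{FMS} found an orbit attracted
by a non-resonant elliptic point without twist in $\R^6$. For Lyapunov instability
in the analytic category, in five or more degrees of freedom, see \cite{FPSS}.

The closest method to ours is that of Fayad and Sauzin \cite{FS}, which builds on
Herman's synchronized diffusion \cite{MS}. For a product of twist maps, they embed
a slow circle dynamics at a resonance and give the orbit a small kick at each
return to an isolated point. Our motion along one resonance is a variant of this
idea. The use of horizontal and vertical rational lines comes from \cite{ZC}.
Realizing a vector field on an invariant torus by a term linear in $p$ is a device
of Ma\~n\'e \cite{Ma}. The reduction of Theorem \ref{jets}(2) to the integrable
case follows Douady \cite{Du}. What we add is an explicit way to change resonance,
and to dispense with a product structure.

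\subsection{Outline of the Proof}

We choose a spiral of resonant segments converging to $p=0$, and perturb $h$ three
times.

$\bullet$ The first perturbation vanishes over the spiral, so all the tori
$\{p=\mathrm{const}\}$ over it stay invariant. On each of them the resonant angle
becomes monotone, and an orbit crosses a thin slab around the zero of this angle
only once.

$\bullet$ The second perturbation acts inside the slabs. During a crossing it moves
an orbit from one invariant torus to a nearby one, either along a segment or round
a corner.

$\bullet$ The third perturbation acts outside the slabs, on each visited torus
separately. It leads the orbit round the torus, from the end of one crossing
exactly to the start of the next.

The spiral is chosen in Section \ref{plan}. The three perturbations occupy
Sections \ref{tori}, \ref{local} and \ref{conclusion}.

\subsection{Notation and two elementary tools}

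We write $\theta=(q,t)\in\T^3$ and regard orbits of $\dot q=\partial_pH$,
$\dot p=-\partial_qH$ as curves in $\T^3\times U$. Smooth means $C^\infty$. On
$\R^2$, $|\cdot|$ is the maximum norm and $J$ is the rotation by $\pi/2$. For
$x\in\T$, $|x|$ is the distance to $0$.

The first tool moves the action in a prescribed way.

\begin{Lem}\label{steer}
Let $K(p)\in\R$ and $\Lambda(q,p,t)\in\R^2$ be smooth, and let
$(q_*,t_*)\in\R^3$. Every curve satisfying
\[
q=q_*+(t-t_*)\nabla K(p),\qquad \dot p=\Lambda(q,p,t)
\]
is an orbit of $H=K(p)-\Lambda\cdot\big(q-q_*-(t-t_*)\nabla K(p)\big)$.
\end{Lem}

\begin{proof}
The bracket vanishes on the curve. Hence, there, $-\partial_qH=\Lambda=\dot p$ and
$\partial_pH=\nabla K+(t-t_*)D^2K\,\Lambda=\dot q$.
\end{proof}

The second tool joins two points on a resonant torus.

\begin{Lem}\label{lap}
Let $x=k\cdot q+at\in\T$, where $(k,a)\in\Z^3$ is primitive and $k\ne0$, and let
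$0<w<1/3$. Let $X:\T^3\to\R^2$ be smooth, with $k\cdot X+a\ge0$. Assume that on
the band $|x|\ge1/3$ the field $X$ is constant and $k\cdot X+a=0$. Let
$\theta'\in\{x=w\}$ and $\theta''\in\{x=-w\}$ be points where $k\cdot X+a>0$.

Then there are smooth maps $\xi:\T^3\to\R^2$, vanishing for $|x|\le w$ and
arbitrarily small in $C^\infty$, such that an orbit of $\dot q=X+\xi$ runs from
$\theta'$ to $\theta''$ inside $\{|x|\ge w\}$.
\end{Lem}

\begin{proof}
Take a smooth $\beta:\T\to[0,1]$ which is positive exactly for $|x|>w$ and equals
$1$ for $|x|\ge1/3$. For $\eta>0$ put $X_\eta=X+\eta\beta(x)k/(k\cdot k)$. For
$\dot q=X_\eta$ we have $\dot x>0$ on $w<x<1-w$, and also at $\theta'$ and
$\theta''$. So the forward orbit of $\theta'$ and the backward orbit of $\theta''$
reach $x=2/3$, say at $\theta_1$ and $\theta_2$. As $(k,a)$ is primitive,
$\{x=0\}$ is a connected subtorus. Therefore $\theta_2-\theta_1$ is represented by
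a vector $z\in\R^3$ which is orthogonal to $(k,a)$ and bounded independently of
$\eta$.

Take a smooth $\psi$ supported in $(1/3,2/3)$ with integral $1$, and consider on
$\T^3$ the vector field
\[
\Xi=(X_\eta,1)+\eta\,\psi(x)\,z .
\]
In the band $1/3\le x\le2/3$ the first term is constant, and $x$ grows at the rate
$\eta$ with or without the second term. So the second term displaces the point of
exit from the band by exactly $z$. Thus the $\Xi$-orbit of $\theta'$ passes through
$\theta_2$ and arrives at $\theta''$. For small $\eta$ the last component of $\Xi$
is positive. Dividing by it gives a field $(X+\xi,1)$ with the same orbits, and
$\xi=O(\eta)$ in every $C^s$ norm.
\end{proof}

From now on $r$ and $\epsilon$ are fixed. The function $F$ will be the sum of four
series whose terms belong to $C_c^\infty(\T^3\times(U\setminus\{0\}))$. We call a
term of index $n\ge0$ {\bf small} if its $C^{r+n}$ norm is at most
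$2^{-n-3}\epsilon$. If all terms are small, the series converge in $C^\infty$. Then
$F$ is smooth, flat along $\mathcal T_\omega$, zero for $p\notin U$, and
$\|F\|_{C^r}\le\epsilon$.

\section{Choice of resonant plan}\label{plan}

By convexity, $\nabla h$ is a diffeomorphism from $U$ onto a neighbourhood of
$\omega$. Put $u_n=J^n(1,0)$. Choose $d_0>d_1>\cdots\to0$ such that $\nabla h(U)$
contains the square $|v-\omega|\le d_0$ and every $d_n-u_n\cdot\omega$ is rational.
Write this number as $a_n/N_n$ in lowest terms, with $N_n>0$, and put
$k_n=N_nu_n$. The $n$-th resonant angle and its unperturbed velocity are
\[
x_n=k_n\cdot q+a_nt\in\T,\qquad
y_n(p)=k_n\cdot\nabla h+a_n=N_n\big(u_n\cdot(\nabla h-\omega)+d_n\big).
\]
Each $(k_n,a_n)$ is primitive. Any three consecutive ones are linearly
independent, because $u_n\perp u_{n+1}$ and
\[
(k_{n-1},a_{n-1})/N_{n-1}+(k_{n+1},a_{n+1})/N_{n+1}=(0,0,d_{n-1}+d_{n+1}).
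\]

For $n\ge0$, the {\bf corner} $c_n$ is the point where $y_n=y_{n+1}=0$. For
$n\ge1$, the {\bf side} $\Gamma_n$ is the arc from $c_{n-1}$ to $c_n$ given by
\[
\nabla h(p)=\omega-d_nu_n+s\,u_{n+1},\qquad -d_{n+1}\le s\le d_{n-1}.
\]
Let $\mathring\Gamma_n$ be the side without its end points. Then
\begin{equation}\label{signs}
y_n=0,\qquad y_{n-1}>0,\qquad y_{n+1}>0\qquad\text{on }\mathring\Gamma_n .
\end{equation}
On $\Gamma_n$ we have $d_n\le|\nabla h-\omega|\le d_{n-1}$. Hence the sides avoid
$0$ and shrink to $0$, and non-consecutive sides are disjoint. Consecutive sides
meet only at their common corner.

Choose smooth $\chi_n:U\to[0,1]$, $n\ge0$, whose supports are compact in
$U\setminus\{0\}$ and shrink to $0$, such that
\begin{itemize}
\item $\chi_n=1$ near $c_n$, and $\chi_{n-1}+\chi_n>0$ on each side $\Gamma_n$;
\item $\supp\chi_n$ contains no corner but $c_n$, and meets no side but $\Gamma_n$
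and $\Gamma_{n+1}$.
\end{itemize}
It suffices to take $\chi_n$ equal to $1$ near the half-sides adjacent to $c_n$ and
supported in a thin neighbourhood of them. Finally, choose open sets $O_n$, with
$\mathring\Gamma_n\subset O_n\subset U\setminus\{0\}$ and shrinking to $0$, such that
\begin{itemize}
\item $O_n$ meets no side but $\Gamma_n$, and meets $\supp\chi_m$ only for
$m=n-1,n$.
\end{itemize}

\section{Existence of invariant tori along the resonant plan}\label{tori}

Let $b:\T\to[0,1]$ be smooth, with $b=1$ for $|x|\le1/4$ and $b=0$ for
$|x|\ge1/3$. Define
\[
H_1=h+\sum_{n\ge0}V_n,\qquad
V_n=\delta_n\,\chi_n(p)\,y_n(p)\,y_{n+1}(p)\,b(x_n)\,b(x_{n+1}),
\]
and
\[
K(p)=H_1|_{\theta=0}=h+\sum_{n\ge0}\delta_n\chi_ny_ny_{n+1},\qquad
Y_n(p)=k_n\cdot\nabla K+a_n .
\]
Near $c_n$ we have $K=h+\delta_ny_ny_{n+1}$, so $\nabla K(c_n)=\nabla h(c_n)$. Fix
$\delta_n>0$ such that $V_n$ is small and $D^2K(c_n)>0$.

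\begin{Lem}\label{monotone}
Let $n\ge1$.
\begin{enumerate}
\item For $p\in\Gamma_n$, the torus $\T^3\times\{p\}$ is invariant under $H_1$. The
velocity $X=\partial_pH_1$ on it satisfies $k_n\cdot X+a_n\ge0$, and
$X=\nabla h(p)$ where $|x_n|\ge1/3$.
\item $Y_n>0$ on $\mathring\Gamma_n$.
\item There is $C_n\ge1$ such that $|Y_{n+1}|\le C_nY_n$ on
$\Gamma_n\cap\supp\chi_n$ and $|Y_{n-1}|\le C_nY_n$ on
$\Gamma_n\cap\supp\chi_{n-1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Only $V_{n-1}$ and $V_n$ can be nonzero near $\Gamma_n$, and both contain the
factor $y_n$. So for $p\in\Gamma_n$ we get $\dot p=0$ and
\[
X=\nabla h+\lambda\,b(x_n)\nabla y_n,\qquad
\lambda=\delta_{n-1}\chi_{n-1}y_{n-1}b(x_{n-1})+\delta_n\chi_ny_{n+1}b(x_{n+1}).
\]
Hence $k_n\cdot X+a_n=\lambda\,b(x_n)\langle D^2h\,k_n,k_n\rangle$, and (1) follows
from \eqref{signs}. At $\theta=0$ we have $X=\nabla K$ and all the factors $b$
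equal $1$. This gives (2), and shows that on $\Gamma_n$, near $c_n$,
\[
Y_n=\delta_n\langle D^2h\,k_n,k_n\rangle\,y_{n+1},\qquad
Y_{n+1}=\big(1+\delta_n\langle D^2h\,k_n,k_{n+1}\rangle\big)\,y_{n+1}.
\]
So the first inequality of (3) holds near $c_n$. On the rest of
$\Gamma_n\cap\supp\chi_n$ it follows from (2) and compactness. The second
inequality is proved in the same way at $c_{n-1}$.
\end{proof}

We put $w_n=1/(20C_n)$. The slab belonging to $\Gamma_n$ is $\{|x_n|\le w_n\}$.

\section{Local connecting orbits}\label{local}

\begin{defn}
Let $p'\in\mathring\Gamma_n$ and $p''\in\mathring\Gamma_m$. A {\bf jump} from $p'$
to $p''$ is a compact orbit arc such that
\begin{itemize}
\item at its initial point $p=p'$, $x_n=-w_n$ and $\dot x_n>0$;
\item at its final point $p=p''$, $x_m=w_m$ and $\dot x_m>0$;
\item at each of its points, and for every $i$,
\begin{equation}\label{slab}
p\in O_i\ \Longrightarrow\ |x_i|\le w_i .
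\end{equation}
\end{itemize}
\end{defn}

\begin{Pro}\label{jumps}
There are small terms $W_n$ and $S_n$ such that
$H_2=H_1+\sum_{n\ge1}W_n+\sum_{n\ge2}S_n$ has the following properties.
\begin{enumerate}
\item For each $n\ge1$, $H_2=H_1$ near $\{p\in\Gamma_n,\ |x_n|\ge w_n\}$.
\item There are distinct points $p^{(0)},p^{(1)},\dots$ of
$\bigcup_n\mathring\Gamma_n$, with $p^{(0)}\in\Gamma_1$, and for each $j\ge1$ a
jump of $H_2$ from $p^{(j-1)}$ to $p^{(j)}$. The maximum of $|p|$ on the $j$-th
jump tends to $0$.
\end{enumerate}
\end{Pro}

We construct the arcs as orbits of $K+W_n$ and of $K+S_n$, and then check that they
are orbits of $H_2$.

\subsection{2-resonant case}\label{corner}

Fix $n\ge1$. Put $v=\nabla K(c_n)$, $Y=(Y_n,Y_{n+1})$ and $x=(x_n,x_{n+1})$. Let
$M$ be the matrix with rows $k_n,k_{n+1}$. Since $y_n(c_n)=y_{n+1}(c_n)=0$,
\[
x=M(q-tv),\qquad Y=M(\nabla K-v).
\]
The function $\bar K=K-v\cdot p$ has a nondegenerate minimum at $c_n$. Its level
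curves near $c_n$ are closed orbits, with bounded periods, of the vector field
\[
Z=J(\nabla K-v).
\]
They surround $c_n$, so each meets $\mathring\Gamma_n$ and $\mathring\Gamma_{n+1}$.
As $|Y|^2$ is comparable to $\bar K-\bar K(c_n)$, there is $A\ge1$ such that
$\max|Y|\le A\min|Y|$ on each of them. We use only level curves near which
$\chi_n=1$ and all other $\chi_m$ vanish.

Let $\varrho=\min(w_n,w_{n+1})/(2A)$. Take a smooth $\phi:\R^2\to[0,1]$ supported
in $|x|<\varrho$ and equal to $1$ for $|x|\le\varrho/2$. Representing $x$ in
$[-\frac12,\frac12)^2$, define
\[
W_n=-\nu\,\chi_n(p)\,\phi(x)\,Z(p)\cdot M^{-1}x .
\]
This is smooth on $\T^3\times U$, and there is $\nu_0>0$ such that it is small for
$0\le\nu\le\nu_0$.

Take a level curve, and points $c_n^-\in\mathring\Gamma_n$ and
$c_n^+\in\mathring\Gamma_{n+1}$ on it. Let $T=\varrho/\min|Y|$, the minimum being
taken on this curve, and solve
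\begin{equation}\label{turn}
\dot p=\nu\,\phi\big(tY(p)\big)Z(p),\qquad p(-T)=c_n^-,\qquad q=t\nabla K(p).
\end{equation}
Then $x=tY(p)$. The point $p(t)$ stays on the level curve, and is at rest for
$|t|\ge T$. So $p(T)$ is the image of $c_n^-$ under the flow of $Z$ at the time
\[
s(\nu)=\nu\int_{-T}^T\phi\big(tY(p(t))\big)\,dt .
\]
The function $s$ is continuous and $s(0)=0$. The integrand equals $1$ for
$|t|\le T/(2A)$, so $s(\nu_0)\ge\nu_0T/A$. As the level curve shrinks to $c_n$ we
have $T\to\infty$, while $\nu_0$ and $A$ do not change. We fix a level curve whose
period is less than $\nu_0T/A$. By the intermediate value theorem we can then fix
$\nu\in(0,\nu_0)$ with $p(T)=c_n^+$.

For $|t|\le T$ we have $|x|\le A\varrho<\min(w_n,w_{n+1})$. Follow the curve
\eqref{turn} backwards from $-T$ until $x_n=-w_n$, and forwards from $T$ until
$x_{n+1}=w_{n+1}$. This is possible by Lemma \ref{monotone}(2). We call the
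resulting arc the {\bf turn} at $c_n$. By Lemma \ref{monotone}(3), its first added
piece satisfies $|x_{n+1}|\le C_nw_n$, and its second $|x_n|\le C_{n+1}w_{n+1}$.
Thus
\begin{equation}\label{near}
|x_n|\le\tfrac1{20},\qquad|x_{n+1}|\le\tfrac1{20}\qquad\text{on the turn at }c_n.
\end{equation}
Since $Z\perp\nabla K-v$, near the turn we have
\[
Z\cdot M^{-1}x=Z\cdot(q-tv)=Z\cdot(q-t\nabla K).
\]
By Lemma \ref{steer}, the turn is an orbit of $K+W_n$.

The turn satisfies \eqref{slab}. Indeed, $p\in\supp\chi_n$, so only $i=n$ and
$i=n+1$ matter. For $|t|\le T$ both inequalities hold. For $t\le-T$ we have
$p=c_n^-\notin O_{n+1}$ and $|x_n|\le w_n$, and the case $t\ge T$ is symmetric.

\subsection{1-resonant case}\label{side}

Fix $n\ge2$. Let $\Gamma'\subset\mathring\Gamma_n$ be the compact arc between
$c_{n-1}^+$ and $c_n^-$. These points are distinct, since $\chi_n$ is $0$ at one and
$1$ at the other. Put $\mu=\min_{\Gamma'}Y_n>0$. Cutting off a constant multiple of
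$J\nabla y_n$, we get a vector field $Z$, compactly supported in $O_n$, with an
orbit $\gamma:[0,1]\to\Gamma'$ from $c_{n-1}^+$ to $c_n^-$.

By linear independence there is a point $\theta_*=(q_*,t_*)$ where $x_n=0$ and
$x_{n-1}=x_{n+1}=1/8$. Let $B$ be an open cube of side less than $1$ centred at
$\theta_*$, so small that
\begin{equation}\label{box}
|x_n|<\min(w_n,\mu/2),\qquad |x_{n\pm1}-\tfrac18|<\tfrac1{20}\qquad\text{on }B.
\end{equation}
Take $\phi\in C_c^\infty(B)$ equal to $1$ near $\theta_*$. Choose $s\in(0,1/2)$
such that $\phi(q_*+(t-t_*)\nabla K(p),t)=1$ whenever $|t-t_*|\le s$ and
$p\in\Gamma'$. Take a smooth $\psi\ge0$ on $\R$, supported in $|t-t_*|<s$ and with
integral $1$. Define
\[
S_n=-\frac1I\,\phi(\theta)\,\psi(t)\,Z(p)\cdot\big(q-q_*-(t-t_*)\nabla K(p)\big)
\]
for $\theta\in B$, and $S_n=0$ elsewhere on $\T^3\times U$. We fix the integer $I$
so large that $S_n$ is small.

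For $i=1,\dots,I$ consider the curve
\[
p(t)=\gamma\Big(\frac{i-1}I+\frac1I\int_{-\infty}^t\psi\Big),\qquad
q=q_*+(t-t_*)\nabla K(p).
\]
Its action goes from $\gamma(\frac{i-1}I)$ to $\gamma(\frac iI)$, and on it
\begin{equation}\label{linear}
x_n=(t-t_*)Y_n(p),\qquad x_{n\pm1}=\tfrac18+(t-t_*)Y_{n\pm1}(p).
\end{equation}
For $|t-t_*|\le s$ the curve lies over $B$, and is an orbit of $K+S_n$ by Lemma
\ref{steer}. Outside this interval $p$ is constant. Follow the curve backwards
until $x_n=-w_n$ and forwards until $x_n=w_n$. We call the resulting arc a
{\bf step} along $\Gamma_n$.

The added pieces avoid $\supp S_n$. For $s\le|t-t_*|\le1/2$ this is due to the
factor $\psi$. For $|t-t_*|>1/2$ we have $\mu/2<|x_n|\le w_n$, so $\theta\notin B$.
Hence the whole step is an orbit of $K+S_n$. It satisfies \eqref{slab}, because
$p\in\Gamma_n$ and $|x_n|\le w_n$ throughout.

\subsection{Proof of Proposition \ref{jumps}}

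The only new terms whose supports meet $\{p\in\Gamma_n\}$ are $W_{n-1}$, $W_n$ and
$S_n$. They are supported in $|x_n|<w_n$. This proves (1).

Near the turn at $c_n$, all $\chi_m$ with $m\ne n$ vanish. So $W_m=0$ there for
$m\ne n$, and $H_1=K$ by \eqref{near}. Among the $S_m$, only $S_n$ and $S_{n+1}$
can meet $\{p\in\supp\chi_n\}$. By \eqref{box} they are supported in
$|x_{n+1}|>3/40$ and in $|x_n|>3/40$ respectively, and so vanish near the turn by
\eqref{near}. Thus $H_2=K+W_n$ near the turn, which is therefore a jump of $H_2$.

Now take a point of a step along $\Gamma_n$. If $p\notin\supp\chi_n$, the $n$-th
terms of $H_1$ and of $K$ vanish nearby, and so does $W_n$. If $p\in\supp\chi_n$,
then \eqref{linear} and Lemma \ref{monotone}(3) give
\[
|x_{n+1}-\tfrac18|\le C_n|x_n|\le\tfrac1{20},\qquad\text{so}\qquad
\tfrac1{20}<|x_{n+1}|<\tfrac14 .
\]
Hence $b(x_n)b(x_{n+1})=1$ and $W_n=0$ nearby. The same argument applies to
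$\chi_{n-1}$, $x_{n-1}$ and $W_{n-1}$. Thus $H_2=K+S_n$ near the step, which is
therefore a jump of $H_2$.

To obtain (2), list the turn at $c_1$, the steps along $\Gamma_2$, the turn at
$c_2$, the steps along $\Gamma_3$, and so on. Their actions lie in the sets
$\supp\chi_n$ and $\Gamma_n$, which shrink to $0$.\qed

\section{Proof of the Main Conclusion}\label{conclusion}

\subsection{Proof of Theorem \ref{main}}

Let $j\ge1$, and let $\Gamma_n$ be the side containing $p^{(j)}$. The $j$-th jump
ends at a point $(\theta',p^{(j)})$ with $x_n=w_n$. The next one starts at a point
$(\theta'',p^{(j)})$ with $x_n=-w_n$. By Lemma \ref{monotone}(1) and Proposition
\ref{jumps}(1), Lemma \ref{lap} applies to these points, with $x=x_n$, $w=w_n$ and
$X=\partial_pH_1(\cdot,p^{(j)})$.

The points $p^{(j)}$ are distinct and accumulate only at $0$. So we can choose
$\zeta_j\in C_c^\infty(O_n)$, equal to $1$ near $p^{(j)}$, with pairwise disjoint
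supports. We then choose $\xi_j$ from Lemma \ref{lap} such that
\[
E_j=\zeta_j(p)\,\xi_j(\theta)\cdot(p-p^{(j)})
\]
is small. Define $F$ by $h+F=H_2+\sum_{j\ge1}E_j$. All its terms are small, so $F$
has the required regularity, support, flatness and size.

The map $\xi_j$ vanishes with all its derivatives on $|x_n|\le w_n$. By
\eqref{slab}, $dE_j=0$ along every jump. Hence the jumps are orbits of $h+F$. On
the set $\{p=p^{(j)},\ |x_n|\ge w_n\}$, the equations of $h+F$ are
\[
\dot p=0,\qquad\dot q=X+\xi_j ,
\]
by Proposition \ref{jumps}(1). So an orbit in this set leads from the end of the
$j$-th jump to the start of the next.

All these arcs together form one orbit, along which $p\to0$. Its total duration is
infinite: $F$ is flat, so $|\dot p|\le C|p|$, and $p$ cannot tend to $0$ in finite
time. The orbit starts over $\Gamma_1$, which does not depend on $r$ or $\epsilon$.
We take $R=\min_{\Gamma_1}|p|$.\qed

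\subsection{Proof of Theorem \ref{jets}}

Let $G(q,P,t)$ be of class $C^3$, periodic in $\theta$, and vanishing at $P=0$ with
its derivatives of order at most two. The relations
\begin{equation}\label{change}
p=P+\partial_qG,\qquad Q=q+\partial_PG,\qquad
\widetilde H(Q,P,t)=H(q,p,t)+\partial_tG(q,P,t)
\end{equation}
define a canonical change of variables near $\mathcal T_\omega$. It fixes this torus
and takes orbits of $H$ to orbits of $\widetilde H$. In particular it preserves
asymptotic trajectories.

(1) Take $\kappa\in C_c^\infty(\R^3)$ with integral $1$, let $\|P\|$ be the
Euclidean norm, and put
\[
G=-\sum_{|\alpha|=\sigma}P^\alpha\int g_\alpha(\theta+\|P\|u)\,\kappa(u)\,du,
\qquad
\tilde h(P)=h(P)+\sum_{|\alpha|=\sigma}[f_\alpha]P^\alpha .
\]
For $P\ne0$ the function $G$ is smooth, and differentiating the kernel shows that
its derivatives of order $j$ are $O(|P|^{\sigma-j})$. So $G\in C^{\sigma-1}$. Since
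$f_\alpha$ and $g_\alpha$ are $C^1$, we also have
\[
\partial_qG=O(|P|^\sigma),\qquad
-\partial_\omega G=\sum_{|\alpha|=\sigma}(f_\alpha-[f_\alpha])P^\alpha+O(|P|^{\sigma+1}).
\]
Apply Theorem \ref{main} to $\tilde h$ on a small disc, obtaining a flat function
$F$. Define $H$ by \eqref{change} with $\widetilde H=\tilde h+F$. Then
$H\in C^{\sigma-2}$ has an asymptotic trajectory. As $P=p-\partial_qG$ and
$\nabla\tilde h(p)=\omega+O(|p|)$,
\[
H=\tilde h(p)-\partial_\omega G+O(|p|^{\sigma+1})
=h(p)+\sum_{|\alpha|=\sigma}f_\alpha p^\alpha+O(|p|^{\sigma+1}).
\]

(2) We first solve $H_0(q,P+\partial_qG,t)+\partial_tG=\tilde h(P)$ in formal power
series of $P$, with $G=O(|P|^3)$ and $\tilde h=h+O(|P|^3)$. In degree $j\ge3$ the
equation reads $\partial_\omega G_j-\tilde h_j=R_j$, where $R_j$ has smooth
coefficients determined by $H_0$ and the lower degrees. As $(\omega,1)$ is
Diophantine, Fourier series give a smooth solution, with $\tilde h_j=-[R_j]$. By
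Borel's lemma there are smooth functions $G$ and $\tilde h$ with these Taylor
series. The change \eqref{change} turns $H_0$ into $\tilde h(P)+E$, with $E$ flat.

Let $\chi\in C_c^\infty(\R^2)$ equal $1$ on the unit disc. By flatness,
$\chi(P/\rho)E\to0$ in $C^r$ as $\rho\to0$. After subtracting this function, the
Hamiltonian equals $\tilde h$ on the disc of radius $\rho$, and Theorem \ref{main}
applies on that disc. Both modifications are flat and arbitrarily $C^r$-small. We
let $F$ be their sum, written in the original variables.\qed

\section{Appendix}

We verify condition \eqref{cohom} in the two cases mentioned in the Introduction.

\subsection{Coefficients of finite smoothness}

Suppose $|k\cdot(\omega,1)|\ge c|k|^{-\tau}$ for all $k\in\Z^3\setminus\{0\}$, and
let $f\in C^r(\T^3)$ with $r>\tau+5/2$ an integer. By the Cauchy--Schwarz
inequality,
\[
\sum_{k\ne0}|k|^{1+\tau}|\hat f_k|\le
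\Big(\sum_{k\ne0}|k|^{2r}|\hat f_k|^2\Big)^{1/2}
\Big(\sum_{k\ne0}|k|^{2+2\tau-2r}\Big)^{1/2}<\infty .
\]
So the Fourier series solving $\partial_\omega g=f-[f]$ converges in $C^1$. For
almost every $\omega$, any $\tau>2$ is allowed.

\subsection{Self-similar coefficients}

Let $\omega$ be arbitrary and let $L\ge2$ be an integer. Put
$\varphi_{m,i}=2\pi\big(L^mq_i-(\lfloor L^m\omega_i\rfloor-1)t\big)$ and
\[
f=\sum_{m\ge1}L^{-m(r+2)}\big(\lambda_1\cos\varphi_{m,1}+\lambda_2\cos\varphi_{m,2}
+\lambda_3\cos(\varphi_{m,1}+\varphi_{m,2})\big),
\]
with any constants $\lambda_i$. As in \cite{ZC}, the modes belong to rational lines
of denominator $L^m$ approaching $\omega$, their amplitudes scale like
$L^{-m(r+2)}$, and the coupling $\lambda_3$ can be as weak as we wish. Since
$\partial_\omega\varphi_{m,i}\ge2\pi$, termwise integration gives $g\in C^{r+1}$
with $\partial_\omega g=f$.

\begin{thebibliography}{99}

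\bibitem{Ar} Arnold V. I. {\it Instability of dynamical systems with several
degrees of freedom}, Soviet Math. Dokl. {\bf 5} (1964), 581--585.

\bibitem{Ch} Cheng C.-Q. {\it Dynamics around the double resonance}, Camb. J. Math.
{\bf 5} (2017), 153--228.

\bibitem{Du} Douady R. {\it Stabilit\'e ou instabilit\'e des points fixes
elliptiques}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 21} (1988), 1--46.

\bibitem{FMS} Fayad B., Marco J.-P. and Sauzin D. {\it Attracted by an elliptic
fixed point}, arXiv:1712.03001 (2017).

\bibitem{FPSS} Fayad B., Paradela J., Saprykina M. and Seara T. M. {\it On the
density of Lyapunov unstable elliptic equilibria}, arXiv:2609.03722 (2026).

\bibitem{FS} Fayad B. and Sauzin D. {\it KAM tori are no more than sticky},
arXiv:1812.04163 (2018).

\bibitem{GK} Guardia M. and Kaloshin V. {\it Orbits of nearly integrable systems
accumulating to KAM tori}, arXiv:1412.7088 (2014).

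\bibitem{KS} Kaloshin V. and Saprykina M. {\it An example of a nearly integrable
Hamiltonian system with a trajectory dense in a set of maximal Hausdorff
dimension}, Comm. Math. Phys. {\bf 315} (2012), 643--697.

\bibitem{KZ} Kaloshin V. and Zhang K. {\it Arnold diffusion for smooth systems of
two and a half degrees of freedom}, Ann. of Math. Studies {\bf 208}, Princeton
University Press, 2020.

\bibitem{Ma} Ma\~n\'e R. {\it On the minimizing measures of Lagrangian dynamical
systems}, Nonlinearity {\bf 5} (1992), 623--638.

\bibitem{MS} Marco J.-P. and Sauzin D. {\it Stability and instability for Gevrey
quasi-convex near-integrable Hamiltonian systems}, Publ. Math. IH\'ES {\bf 96}
(2003), 199--275.

\bibitem{ZC} Zhang J. and Cheng C.-Q. {\it Asymptotic trajectories of KAM torus},
arXiv:1312.2102 (2013).

\end{thebibliography}
\end{document}
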